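\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title[Vanishing fusion rings of rank four: a short proof]{A short proof of the classification of vanishing fusion rings of rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dong, Palcoux, and Plessis have classified the fusion rings of rank four in which some basis element $X$ has a singular multiplication matrix. We give a short proof of their main theorem, which parametrizes the simple ones. Associativity is tested on $\one$, $X$, $X^2$, and a generator of the annihilator of $X$, so that no commutator has to be expanded. We also treat the non-simple rings, and thus recover the whole classification.
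\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let us first fix the vocabulary. Consider a free $\Z$-module $\cR$ with a finite basis $\mathcal B$ and a bilinear multiplication for which products of basis elements have nonnegative coordinates. Its \textit{rank} is the size of $\mathcal B$. We identify each element of $\cR$ with its column of coordinates and put $\langle x,y\rangle=x^Ty$. One calls $\cR$ a \textit{fusion ring} when the following axioms hold, where $x,y,z$ run over $\mathcal B$:
\begin{itemize}
\item[--] (Associativity) $x(yz)=(xy)z$;
\item[--] (Unit) some $\one\in\mathcal B$ satisfies $\one x=x\one=x$;
\item[--] (Duality) some involution $x\mapsto x^*$ of $\mathcal B$ satisfies $\langle xy,\one\rangle=\langle x^*,y\rangle$;
\item[--] (Frobenius reciprocity) $\langle xy,z\rangle=\langle y,x^*z\rangle=\langle x,zy^*\rangle$.
\end{itemize}
When the involution is trivial, $\cR$ is \textit{self-dual}. A fusion ring is \textit{simple} when $\{\one\}$ and $\mathcal B$ are the only subsets of $\mathcal B$ that span a fusion subring.

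For every $x\in\cR$, whether or not it lies in $\mathcal B$, the \textit{multiplication matrix} $N_x$ is defined by $N_xy=xy$. It depends linearly on $x$. (The convention of \cite{DPP} is the transposed one; the two agree in the self-dual case.) Following \cite{DPP}, a fusion ring is \textit{vanishing} when $N_x$ is singular for some $x\in\mathcal B$.

\subsection{Motivation and earlier work}
The character ring of a finite nonabelian group is vanishing, by Burnside's theorem on zeros of characters. Singular multiplication matrices also occur in the proof of the dimension bound behind the classification of Grothendieck rings of pivotal fusion categories of rank four \cite{DPP2}.

Vanishing fusion rings of rank four were classified by Dong, Palcoux, and Plessis \cite{DPP}. Their main result is Theorem \ref{thm:main} below, and theirs is the only earlier proof that we know of. Its core consists of \cite[Lemmas 4.3--4.5]{DPP}. One of the three commutators of multiplication matrices is shown to be redundant, and the other two are expanded into a system of linear matrix equations. That system is then shown to have at most one solution, and the announced formulas are substituted into each equation. We replace these steps by a change of basis, after which the commutation is evident.

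Three short arguments come from \cite{DPP} and are reproved here. They are the use of the kernel of the singular matrix to obtain condition (2a), the redundancy of (2b), and the proof of simplicity \cite[Lemma 4.1, Remark 1.2, and Lemma 4.2]{DPP}. The kernel vector $W$ is also an instance of the classical element $\sum_{x\in\mathcal B}\chi(x)x^*$ attached to a character $\chi$, whose multiplication matrix has rank one; see \cite[Proposition 19.2]{Lus} and \cite[Subsection 2.2]{Ost}. What we add is that this property of $W$, together with the rule for $X^2$, is already sufficient for associativity.

\subsection{Main results}
Throughout, $\cR$ has basis $\{\one,X,Y,Z\}$, is commutative, satisfies the last three axioms, and has $\det(N_X)=0$. Associativity is not assumed. Commutativity costs nothing, since it holds in every fusion ring of rank four \cite[Proposition 9.2]{ABDP}.

When $\cR$ is self-dual, $\langle xy,z\rangle$ is symmetric in $x,y,z$. Every $N_x$ is then symmetric, and there are nonnegative integers $a,\dots,j$ with
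\begin{equation}\label{eq:matrices}
N_X=\begin{pmatrix}0&1&0&0\\1&a&b&c\\0&b&d&e\\0&c&e&f\end{pmatrix},\quad
N_Y=\begin{pmatrix}0&0&1&0\\0&b&d&e\\1&d&g&h\\0&e&h&i\end{pmatrix},\quad
N_Z=\begin{pmatrix}0&0&0&1\\0&c&e&f\\0&e&h&i\\1&f&i&j\end{pmatrix}.
\end{equation}
The hypothesis $\det(N_X)=0$ reads $e^2=df$. In the \textit{nondegenerate} case $df>0$, put $\lambda=\gcd(d,f)$. The coprime integers $d/\lambda$ and $f/\lambda$ have a square product, so
\begin{equation}\label{eq:pq}
d=\lambda q^2,\qquad e=\lambda pq,\qquad f=\lambda p^2
\end{equation}
for coprime positive integers $p$ and $q$. Exchanging $Y$ and $Z$ replaces $qc-pb$ by its opposite. As in \cite{DPP}, we label the basis so that $qc-pb\geq0$, and we put
\[
\kappa=b^2+c^2+(a-d-f)\lambda .
\]

\begin{theorem}[{\cite[Theorem 1.1]{DPP}}]\label{thm:main}
For $\cR$ self-dual with $df>0$, the three conditions below are equivalent.
\begin{enumerate}
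\item $\cR$ is a fusion ring.
\item One has
\begin{enumerate}
\item $qc-pb=1$;
\item $bq+pc$ is positive and divides $b^2+c^2+(p^2+q^2)\kappa$;
\item $\begin{pmatrix}g&h\\h&i\end{pmatrix}=cR-pK$ and $\begin{pmatrix}h&i\\i&j\end{pmatrix}=-bR+qK$, where
\begin{gather*}
\tau=\frac{b^2+c^2+(p^2+q^2)\kappa}{bq+pc}-(bq+pc),\\
R=\begin{pmatrix}2qb-q^2\tau&qc+pb-pq\tau\\qc+pb-pq\tau&2cp-p^2\tau\end{pmatrix},\\
K=\begin{pmatrix}b^2-1+q^2(b^2+c^2-\kappa)&bc+pq(b^2+c^2-\kappa)\\
bc+pq(b^2+c^2-\kappa)&c^2-1+p^2(b^2+c^2-\kappa)\end{pmatrix}.
\end{gather*}
\end{enumerate}
\item $\cR$ is a simple fusion ring.
\end{enumerate}
\end{theorem}

We obtain the theorem by writing the following criterion in coordinates.

\begin{proposition}\label{prop:criterion}
Let $\cR$ be self-dual with $df>0$, and put $W=(qc-pb)\one+pY-qZ$. Then $\cR$ is a fusion ring if and only if $qc-pb=1$ and
\begin{equation}\label{eq:criterion}
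N_{X^2}=N_X^2,\qquad N_W=WW^T.
\end{equation}
\end{proposition}

\begin{example}
Take $b=0$ and $c=p=q=1$, so that $X^2=\one+aX+Z$ and $W=\one+Y-Z$. With $I$ denoting the identity matrix, \eqref{eq:criterion} becomes
\[
N_Z=N_X^2-aN_X-I,\qquad N_Y=N_Z+WW^T-I.
\]
This means that $g=h=\mu-1$ and $i=j=\mu$, where $\mu=\lambda(2\lambda-a)$. We get one fusion ring for each pair of integers $(a,\lambda)$ with $0\leq a<2\lambda$.
\end{example}

Section \ref{sec:main} contains the entire proof of Proposition \ref{prop:criterion} and Theorem \ref{thm:main}, and uses no outside result. Section \ref{sec:rest} is not needed for them. It completes the classification by treating the degenerate and the non-self-dual cases.

\section{The nondegenerate self-dual case}\label{sec:main}

In this section $\cR$ is self-dual, and $df>0$ except in Lemma \ref{lem:rankone}. The first subsection proves the criterion, and the second identifies \eqref{eq:criterion} with (2c).

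\subsection{The annihilator of \texorpdfstring{$X$}{X}}

\begin{lemma}\label{lem:rankone}
Suppose that $\cR$ is a self-dual fusion ring and that $N_X$ has rank three. Let $W\in\cR$ satisfy $XW=0$. If the coordinates of $W$ have greatest common divisor $1$ and the first one, $\delta$, is nonnegative, then $\delta=1$ and $N_W=WW^T$.
\end{lemma}

\begin{proof}
The integer vectors in the kernel of $N_X$ are the integer multiples of $W$. Since $N_XN_W=N_{XW}=0$, each column of $N_W$ is such a multiple. Thus $N_W=W\xi^T$ for some $\xi\in\Z^4$. As $N_W$ is symmetric,
\[
W=N_W\one=\xi W^T\one=\delta\xi .
\]
So $\delta$ divides all the coordinates of $W$, which gives $\delta=1$ and $\xi=W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Whether or not $\cR$ is associative, \eqref{eq:matrices} and \eqref{eq:pq} give
\begin{equation}\label{eq:XW}
XW=(pd-qe)Y+(pe-qf)Z=0 .
\end{equation}

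Let $\cR$ be a fusion ring. Then $N_{X^2}=N_X^2$ by associativity. The upper left $3\times3$ minor of $N_X$ is $-d\neq0$, so $N_X$ has rank three. Since $\gcd(p,q)=1$, Lemma \ref{lem:rankone} yields $qc-pb=1$ and $N_W=WW^T$.

Conversely, assume $qc-pb=1$ and \eqref{eq:criterion}. Then $c>0$, so the columns $\one,X,X^2,W$ have determinant $-(bq+pc)\neq0$ and form a basis of $\Q^4$. Their multiplication matrices are
\[
I,\qquad N_X,\qquad N_X^2,\qquad WW^T .
\]
These commute with each other, because $N_XW=0$ and $W^TN_X=0$ by \eqref{eq:XW}. By linearity, all the matrices $N_x$ commute. Hence $x(yz)=N_xN_zy=N_zN_xy=(xy)z$ for all $x,y,z\in\cR$.
\end{proof}

\subsection{The two corner equations}
Assume that $qc-pb=1$, so that $W=\one+pY-qZ$. Put
\[
\bu=\begin{pmatrix}b\\c\end{pmatrix},\quad
\bv=\begin{pmatrix}q\\p\end{pmatrix},\quad
\bw=\begin{pmatrix}p\\-q\end{pmatrix},\qquad
n=\bu^T\bu,\quad m=\bv^T\bv,\quad s=\bu^T\bv .
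\]
As seen above, $s=bq+pc>0$. The relation $qc-pb=1$ also gives
\begin{equation}\label{eq:plane}
mn-s^2=1,\qquad \bw=s\bv-m\bu,\qquad
\bu\bv^T-\bv\bu^T=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
In this notation, the definitions of $\kappa$, $\tau$, $K$, and $R$ are
\begin{align*}
n-\kappa&=\lambda^2m-a\lambda, & K&=\bu\bu^T-I+(n-\kappa)\bv\bv^T,\\
s\tau&=n+m\kappa-s^2, & R&=\bu\bv^T+\bv\bu^T-\tau\bv\bv^T .
\end{align*}
By the \textit{corner} of a $4\times4$ matrix we mean its lower right $2\times2$ block. The corner of $N_X$ is $\lambda\bv\bv^T$. For $\mathbf t=(t_1,t_2)^T$, the corner of $t_1N_Y+t_2N_Z$ is
\[
\Theta(\mathbf t)=t_1\begin{pmatrix}g&h\\h&i\end{pmatrix}+t_2\begin{pmatrix}h&i\\i&j\end{pmatrix}.
\]

\begin{lemma}\label{lem:corner}
If $qc-pb=1$, then each of the conditions {\rm(2c)} and \eqref{eq:criterion} is equivalent to
\begin{equation}\label{eq:KR}
\Theta(\bu)=K,\qquad \Theta(\bv)=R .
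\end{equation}
\end{lemma}

\begin{proof}
The standard basis of $\Z^2$ is $(c\bv-p\bu,\,-b\bv+q\bu)$. Thus (2c) says that $\Theta$ is the linear map sending $\bu$ to $K$ and $\bv$ to $R$, which is \eqref{eq:KR}.

We turn to \eqref{eq:criterion}. Both $N_{X^2}$ and $N_X^2$ send $\one$ to $X^2$ and $X$ to $X^2X=XX^2$. Both $N_W$ and $WW^T$ send $\one$ to $W$ and $X$ to $0$, by \eqref{eq:XW}. So the two sides of each equation have the same first two columns and, being symmetric, the same first two rows. Only the corners remain. Since $X^2=\one+aX+bY+cZ$, condition \eqref{eq:criterion} amounts to
\[
I+a\lambda\bv\bv^T+\Theta(\bu)=\bu\bu^T+\lambda^2m\,\bv\bv^T,\qquad
I+\Theta(\bw)=\bw\bw^T .
\]
The first equation is $\Theta(\bu)=K$. For the second, \eqref{eq:plane} gives $s\tau+m(n-\kappa)=n+1$, whence
\begin{align*}
sR-mK&=s(\bu\bv^T+\bv\bu^T)-m\,\bu\bu^T-(n+1)\bv\bv^T+mI\\
&=(\bu\bv^T-\bv\bu^T)^2+(mI-\bv\bv^T)=-I+\bw\bw^T .
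\end{align*}
As $\bw=s\bv-m\bu$, the second equation is therefore $s\Theta(\bv)-m\Theta(\bu)=sR-mK$. Given the first, and since $s\neq0$, this is $\Theta(\bv)=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:criterion} and Lemma \ref{lem:corner}, condition (1) holds exactly when (2a) and (2c) do. These two imply (2b). Indeed, $s>0$ and $R=\Theta(\bv)$ has integer entries, so $q^2\tau$ and $p^2\tau$ are integers, and so is $\tau$ because $\gcd(p,q)=1$. Hence (1) and (2) are equivalent.

Clearly (3) implies (1). Assume (1), so that $c>0$ by (2a). A fusion subring containing $Y$ or $Z$ contains $X$, which occurs in $Y^2$ and $Z^2$ because $d,f>0$. A fusion subring containing $X$ contains $Z$, which occurs in $X^2$ because $c>0$, and then $Y$, which occurs in $XZ$ because $e>0$. This proves (3).
\end{proof}

\section{The two non-simple cases}\label{sec:rest}

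For completeness, we recover the rest of the classification \cite[Lemmas 2.1, 2.2, and 3.1]{DPP}. The treatment of $d=f=0$ and the exclusion of $X^*\neq X$ follow the arguments given there. None of the resulting rings is simple, since $Y$ generates a group of order two or three.

\subsection{The degenerate self-dual case}

\begin{lemma}
Let $\cR$ be self-dual with $df=0$, so that $e=0$. It is a fusion ring if and only if, up to exchanging $Y$ and $Z$,
\[
(b,d,g,h,i)=(1,0,0,0,1)\qquad\text{and}\qquad c^2+f^2=2+af+cj .
\]
\end{lemma}

\begin{proof}
Put $W=\one-Y$. By \eqref{eq:matrices}, the first condition says that $N_W=WW^T$. Let us show that it is necessary. If $(d,f)\neq(0,0)$, we may take $d=0<f$. Then $N_X$ has rank three and kills $b\one-Y$, so Lemma \ref{lem:rankone} applies. If $d=f=0$, then $XY=bX$ and $XZ=cX$, and multiplying the expansions of $Y^2$, $YZ$, and $Z^2$ by $X$ gives
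\[
b^2=1+gb+hc,\qquad bc=hb+ic,\qquad c^2=1+ib+jc .
\]
So $b$ and $c$ are positive and coprime, and $h/c$ and $i/b$ are nonnegative integers with sum $1$. We may take $h=0$ and $i=b$. Then $b(b-g)=1$, so $b=i=1$ and $g=0$.

Now assume the first condition. Then $XW=ZW=0$, so $N_W=WW^T$ commutes with $N_X$ and $N_Z$. As $\one,X,Z,W$ is a basis, associativity amounts to the vanishing of $C=N_XN_Z-N_ZN_X$. This matrix is skew-symmetric and kills $\one$ and $W$. It is therefore zero if and only if the number
\[
\langle X,CZ\rangle=\langle X^2,Z^2\rangle-\langle XZ,XZ\rangle=2+af+cj-c^2-f^2
\]
is zero.
\end{proof}

\subsection{The non-self-dual case}
Extend $*$ linearly to $\cR$. Reciprocity and commutativity give $(xy)^*=x^*y^*$.

\begin{lemma}
If $\cR$ is not self-dual, it is a fusion ring if and only if $\{\one,Y,Z\}$ is a group of order three, $XY=XZ=X$, and $X^2=\one+aX+Y+Z$ for some integer $a\geq0$.
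\end{lemma}

\begin{proof}
These rules give $N_Z=N_Y^2$ and $N_XN_Y=N_YN_X=N_X$, so they are associative. Conversely, let $\cR$ be a fusion ring.

Suppose that $X^*\neq X$, say $X^*=Y$. For every $x\in\cR$, the vectors $Xx$ and $Yx$ have the same squared length $\langle x,XYx\rangle$. A nonzero $W\in\cR$ with $XW=0$ thus satisfies $YW=0$. The coefficients of $\one$ in these two products show that $W\in\Z\one+\Z Z$. Hence $XZ=kX$ and $YZ=kY$ for some integer $k\geq0$. By reciprocity, there are integers $\alpha,\beta,\gamma$ with
\[
X^2=\alpha X+\beta Y,\qquad YX=\one+\alpha(X+Y)+kZ,\qquad Z^2=\one+\gamma Z .
\]
Multiplying the last equation by $X$ gives $k(k-\gamma)=1$, so $k=1$. Comparing the lengths of $X^2$ and $YX$ now gives $\beta^2-\alpha^2=2$, which is impossible modulo $4$.

Therefore $X^*=X$ and $Y^*=Z$. The matrix $N_X$ has the form shown in \eqref{eq:matrices}, with $c=b$ and $f=d$ because $XZ=(XY)^*$. Its determinant $e^2-d^2$ vanishes, so $e=d$ and $X(Y-Z)=0$. The kernel of $N_X$ then also contains $(Y-Z)Z$, whose first coordinate is $1$. Thus $N_X$ has rank at most two, and its minor $-d$ is zero. We obtain $XY=XZ=bX$, and reciprocity gives
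\[
YZ=\one+\alpha(Y+Z),\qquad Y^2=\alpha Y+\beta Z
\]
for some integers $\alpha,\beta$. Multiplying by $X$ yields $b^2=1+2\alpha b=(\alpha+\beta)b$. Hence $b=1$, $\alpha=0$, and $\beta=1$. Together with $Z^2=(Y^2)^*=Y$, these are the stated rules.
\end{proof}

\end{document}
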